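\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title[Convex symplectic realizations]{Rigidity of convex symplectic realizations of Hermitian symmetric spaces of tube type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53D05; Secondary 32M15, 53C35, 17C20}

\begin{abstract}
Let $D$ be the Harish-Chandra realization of an irreducible Hermitian symmetric space of tube type and of rank at least two, equipped with the flat symplectic form. It is a Darboux model of the complement of the cut locus in the compact dual. We prove that it is the only convex model: if a symplectic embedding of $D$ has convex image and is smooth at the Shilov boundary, then the image is an affine symplectic copy of $D$. No equivariance is assumed, and the embedding need not be close to the identity. This is a symplectic counterpart of the rigidity theorem of Mok and Tsai. The proof uses a characterization of the cubic trace form of a Euclidean Jordan algebra by positivity.
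\end{abstract}

\maketitle

\section{Introduction and main results}

Let $M=G/K$ be an irreducible Hermitian symmetric space of noncompact type, $\fp$ its tangent space at the origin, and $M^*$ its compact dual. A \emph{realization} of one of these spaces is an identification of the space, or of a dense open part of it, with a domain in $\fp\simeq\C^n$ which respects a given structure.

For the complex structure, the standard example is the Harish-Chandra realization. Its image is a bounded convex domain $D\subset\fp$.

For the symplectic structure, McDuff \cite{Mc} proved that $M$ is symplectomorphic to $\fp$; see \cite{CG} for the almost K\"ahler setting. Di Scala and Loi \cite{DL} gave an explicit symplectomorphism, by a formula which also appears in \cite{Roos}. Their symplectic duality identifies the complement $(M^*)^o$ of the cut locus of the origin in $M^*$ with the same domain $D$, now carrying the \emph{flat} symplectic form $\omega$ of $\fp$.

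This paper asks in what sense the symplectic realization on $D$ is canonical. We show that for tube type and rank at least two it is singled out by convexity.

\subsection{Two uniqueness theorems}
Hashinaga and Kajigaya constructed all the maps above from the polar action of $K$, and characterized the realizations of $M$ as follows.

\begin{theorem}[\cite{HK}]\label{thm:HK}
Among the $K$-equivariant embeddings $M\to\fp$ which send a maximal flat through the origin into its tangent space, the holomorphic one is unique up to a scalar, and the symplectic one is unique up to sign.
\end{theorem}

On the holomorphic side, there is a much deeper uniqueness theorem, in which no group action is assumed.

\begin{theorem}[Mok--Tsai \cite{MT}]\label{thm:MT}
If the rank is at least two, every bounded convex domain biholomorphic to $D$ is the image of $D$ under a complex affine map.
\end{theorem}

A symplectic analogue may seem unlikely. A holomorphic map is determined by its germ, whereas a symplectic map can be deformed by an arbitrary Hamiltonian function. Indeed, every $C^2$-small symplectic deformation of a ball is convex.

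\subsection{Main results}
Recall that $M$ is of \emph{tube type} if the Shilov boundary $S$ of $D$ has real dimension $n$. In rank at least two, these domains are the unit balls, for the operator norm, of the square matrices, the symmetric matrices and the skew-symmetric matrices of even order, together with the Lie balls and the exceptional domain of dimension $27$. We say that a map defined on $D$ is \emph{smooth at $S$} if it extends to a smooth map on an open set containing $D\cup S$.

\begin{theorem}[Theorem \ref{main1b}]\label{main1}
Let $M$ be irreducible, of tube type and of rank at least two. Let $\varphi:(D,\omega)\to(\fp,\omega)$ be a symplectic embedding which is smooth at $S$. If $\varphi(D)$ is convex, then $\varphi(D)=\alpha(D)$ for an affine symplectic transformation $\alpha$ of $\fp$.
\end{theorem}

Let $\Phi^*:(M^*)^o\to D$ be the symplectomorphism of \cite[Theorem 1.4]{HK}.

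\begin{corollary}\label{cor}
For $M$ as above, let $\Theta:(M^*)^o\to\fp$ be a symplectic embedding with convex image such that $\Theta\circ(\Phi^*)^{-1}$ is smooth at $S$. Then $\Theta=\alpha\circ\Phi^*\circ\psi$, where $\alpha$ is affine symplectic and $\psi$ is a symplectomorphism of $(M^*)^o$.
\end{corollary}

Thus the group of symplectomorphisms of $\R^{2n}$ has an orbit of domains whose convex members form a single orbit of the affine symplectic group. We add some remarks on the scope of the theorem.
\begin{itemize}
\item[(1)] The rank condition is necessary; see Appendix \ref{app}.
\item[(2)] The conclusion concerns the image. The map itself can be composed with any compactly supported symplectomorphism of $D$.
\item[(3)] Regularity is assumed only along the $n$-dimensional part $S$ of the boundary. We do not know whether it can be dropped. We also do not treat domains which are not of tube type, and Theorem \ref{thm:MT} has neither restriction.
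\end{itemize}

The algebraic core of the proof is the following theorem. Let $A$ be a simple Euclidean Jordan algebra of rank at least two, with symmetric cone $\Omega$. For a symmetric trilinear form $C$ on $A$, put $L_v=C(v,\cdot,\cdot)$. For a primitive idempotent $c$, let $T_c$ be the tangent space at $c$ to the cone of extreme rays of $\overline\Omega$.

\begin{theorem}[Theorem \ref{main2b}]\label{main2}
Suppose that $L_v$ is positive definite for $v\in\Omega$, and that $T_c+\ker L_c=A$ for every primitive idempotent $c$. Then $C(gx,gx,gx)=\tr x^3$ for some linear automorphism $g$ of $\Omega$.
\end{theorem}

The two theorems are linked by the closed characteristics on $\partial D$. Their Maslov index is smaller than a strongly convex hypersurface allows. Hence the boundary of a convex image is flat in many directions. In the limit, these directions give a large kernel for the cubic form of the Lagrangian submanifold $\varphi(S)$. Theorem \ref{main2} then puts a Jordan algebra structure on its tangent spaces, and we integrate this structure.

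Positivity of the linearized flow on a convex hypersurface is the basis of Ekeland's index theory \cite{Ek}. Chaidez and Edtmair \cite{CE} used it to show that certain domains have no convex symplectic image; see also \cite{DGZ}. The closest symplectic rigidity result known to us is that of Karasev and Sharipova \cite{KS}: a smooth strongly convex body in $\R^{2n}$, $n>1$, whose characteristics are all planar is an affine symplectic ball. There planarity is a hypothesis, whereas here it has to be derived. Our use of the sets on which a height function is maximal follows Kuiper's theory of tight embeddings \cite{Ku}. The cubic form of a Lagrangian submanifold as an affine symplectic invariant is studied in \cite{McK}. Jordan algebras arise from \emph{parallel} cubic forms in \cite{Hi}; Theorem \ref{main2} involves no differential equation.

\subsection{Organization}
Section \ref{sec:prelim} collects facts on Jordan algebras, on the boundary of $D$ and on loops of symplectic matrices. In Section \ref{sec:cubic} we prove Theorem \ref{main2}. In Section \ref{sec:convex} we verify its hypotheses for a convex realization. Theorem \ref{main1} is proved in Section \ref{sec:proof}. The Appendix relates our setting to that of \cite{HK} and discusses rank one.

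\section{Preliminaries on tube domains}\label{sec:prelim}

We refer to \cite{FK,Lo} for the facts in the first two subsections.

\subsection{Euclidean Jordan algebras}
Let $A$ be a simple Euclidean Jordan algebra of dimension $n$ and rank $r\ge2$. We denote its product by $x\circ y$ and its unit by $e$, and put $\langle x,y\rangle=\tr(x\circ y)$. The symmetric cone $\Omega$ is self-dual, and its linear automorphism group $G(\Omega)$ is transitive on it. The polynomial $\det$ is irreducible of degree $r$, and $G(\Omega)$ preserves it up to positive factors. On $\Omega$ the function $-\log\det$ has positive definite Hessian and gradient $-x^{-1}$.

Let $\cC$ be the set of primitive idempotents. The extreme rays of $\overline\Omega$ form the cone $\R_+\cC$, whose elements we call \emph{primitive vectors}. For $c\in\cC$ we have the Peirce decomposition
\[
A=\R c\oplus A_{1/2}(c)\oplus A_0(c),\qquad T_c:=T_c(\R_+\cC)=\R c\oplus A_{1/2}(c).
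\]
We put
\[
p=\dim A_{1/2}(c),\qquad q=\dim A_0(c)=n-p-1\ge1 .
\]
Every element of $A$ lies in the span of a Jordan frame $c_1,\dots,c_r$. For any frame, Hadamard's inequality $\det z\le\prod_j\langle z,c_j\rangle$ holds on $\overline\Omega$, and
\begin{equation}\label{peirce}
\bigcap_{j\ne i}A_0(c_j)=\R c_i,\qquad \sum_{j\ne i}T_{c_j}=c_i^{\perp}.
\end{equation}

The manifold $\cC$ is a sphere if $r=2$, and otherwise a projective space of dimension $r-1$ over $\R$, $\C$, $\mathbb H$ or $\mathbb O$. Its Lusternik--Schnirelmann category, normalized so that a point has category one, is $r$. If $z\in\overline\Omega$ has rank $r-k$ with $k>0$, then $\{c\in\cC:\langle z,c\rangle=0\}$ is the set of primitive idempotents of a simple subalgebra of rank $k$. It therefore has category $k$.

\subsection{The boundary of $D$}\label{sec:bdry}
We identify $\fp$ with $A\oplus iA$. Both summands are Lagrangian, and $\omega(x,iy)=\langle x,y\rangle$ for $x,y\in A$. We put $\lambda=\frac12\omega(z,dz)$, and define Hamiltonian vector fields by $df=\omega(\cdot,X_f)$.

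The group $K$ acts unitarily on $\fp$. Every $z\in\fp$ can be written as $k\sum\lambda_jc_j$ with $k\in K$ and $\lambda_1\ge\dots\ge\lambda_r\ge0$. The spectral norm is $\|z\|=\lambda_1$, and
\[
D=\{\|z\|<1\},\qquad S=Ke=\{\exp(ix):x\in A\},\qquad \overline D=\operatorname{conv}S .
\]
The submanifold $S$ is Lagrangian and $\lambda|_S=\frac12\,d\arg\det z$. So the periods of $\lambda$ on $S$ form the group $\pi\Z$.

At $s=ke$ we have $T_sS=k(iA)$. This space contains the cone $\Omega_s=k(i\Omega)$, which does not depend on $k$. We use the terms ``primitive vector'' and $T_c$ in $T_sS$ with respect to this cone. For $v\in\overline\Omega_s$, the linear function $\omega(\cdot,v)$ attains its maximum over $\overline D$ at $s$.

Consider the manifolds
\begin{align*}
\cR&=\{(kc,kw):k\in K,\ c\in\cC,\ w\in A_0(c)\otimes\C\},\\
\cP&=\{(kc,k(e-c)):k\in K,\ c\in\cC\}\subset\cR,
\end{align*}
and the map $\varpi(u,w)=u+w$. Then $\dim\cR=2n-1$, and $\cP$ is compact of dimension $n+p$, hence of codimension $q$. The map $\varpi$ sends $\{\|w\|<1\}$ diffeomorphically onto the smooth part $\Sigma=\{\lambda_1=1>\lambda_2\}$ of $\partial D$. It also makes $\cP$ a bundle over $S$, and the points $(u,w)$ over $s$ correspond to the primitive rays $\R_+iu\subset T_sS$. The vector $w$ is orthogonal to $u$ and to the variations of $u$. Hence
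\begin{equation}\label{legendre0}
\omega(d\varpi,iu)=0\quad\text{on }\cR .
\end{equation}

The circle acts on $\cR$ by $(u,w)\mapsto(e^{it}u,w)$ and preserves $\cP$. The curves $e^{it}u+w$ stay in $K$-orbits, and $\int\lambda=\pi$ along each of them. Those in $\Sigma$ are its characteristics. We call those in $S$ \emph{characteristic circles}; there is exactly one tangent to each primitive vector.

On $\{\lambda_1>\lambda_2\}$, the flow of $f_0=\|\cdot\|^2$ is $\lambda_1u+w\mapsto\lambda_1e^{2it}u+w$, which is $\pi$-periodic. Its linearization at $c$ is multiplication by $e^{2it}$ on $T_c\otimes\C$ and the identity on $A_0(c)\otimes\C$. Since $\Sigma$ is connected, we obtain
\begin{equation}\label{index0}
\text{the linearized flow of $f_0$ along any orbit in $\Sigma$ has Maslov index $p+1$.}
\end{equation}
Here the loop $e^{2it}$, $0\le t\le\pi$, in $Sp(2,\R)$ has index one.

\subsection{Two facts from symplectic geometry}

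\begin{lemma}\label{lem:loop}
Let $M_t$, $0\le t\le\pi$, be a loop at the identity in $Sp(2n,\R)$ of Maslov index $m$. Suppose that $\dot M_t=iH_tM_t$ with $H_t$ real symmetric and nonnegative. Then $\bigcap_t\ker H_t$ has dimension at least $2n-2m$.
\end{lemma}

\begin{proof}
The graphs $\Gamma_t$ of $M_t$ form a nonnegative loop of Lagrangian subspaces of $(\R^{2n},-\omega)\oplus(\R^{2n},\omega)$, of Maslov index $2m$. Identify this space with $\C^{2n}$ so that $\Gamma_0=\R^{2n}$. Write $\Gamma_t=U_t\R^{2n}$ with $U_t$ unitary, and put $Z_t=U_tU_t^{T}$. This is a loop at the identity, and
\[
\dot Z_t=iP_tZ_t,\quad P_t=P_t^*\ge0,\quad \int\tr P_t\,dt=4\pi m,\quad \ker(Z_t-1)=(\Gamma_t\cap\Gamma_0)\otimes\C .
\]
Restrict $Z_t$ to the orthogonal complement of its common fixed space, and let $N$ be the dimension of this complement. There $I=\int Z_t^{-1}P_tZ_t\,dt$ is positive definite, because a vector in its kernel is fixed by all $Z_t$.

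Let $Z^\epsilon_t$ be the solution with generator $(1-\epsilon)P_t$ and $Z_0^\epsilon=1$. Then $Z^\epsilon_\pi=1-i\epsilon I+O(\epsilon^2)$, so its eigenvalues are $e^{-i\delta_j}$ with $0<\delta_j=O(\epsilon)$. Along a unitary path with nonnegative generator, the arguments of the eigenvalues can be chosen continuous and nondecreasing. Starting from $0$, they therefore end at values at least $2\pi-\delta_j$. Their sum is $(1-\epsilon)4\pi m$, and letting $\epsilon\to0$ gives $N\le2m$.

Thus the vectors fixed by all $M_t$ form a space of dimension at least $2n-2m$. They are killed by every $H_t$.
\end{proof}

\begin{theorem}[Sikorav \cite{Si}]\label{thm:sik}
Let $Y$ be a closed embedded Lagrangian submanifold of $\C^q$ on which all periods of $\lambda$ lie in $\pi\Z$. If $Y$ is contained in the cylinder $\{|z_1|\le\rho\}$, then $\rho\ge1$.
\end{theorem}

\section{Cubic forms on a symmetric cone}\label{sec:cubic}

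Let $C$ be a symmetric trilinear form on $A$. Define a commutative product by $\langle x\cdot y,z\rangle=C(x,y,z)$. We regard $L_v$ both as the bilinear form $C(v,\cdot,\cdot)$ and as the operator $x\mapsto v\cdot x$.

We call $C$ \emph{positive} if $L_v\ge0$ for all $v\in\overline\Omega$. By self-duality this means that $x\cdot x\in\overline\Omega$ for all $x$. A positive form is \emph{nondegenerate} if $x\cdot x\ne0$ for all $x\neq0$. Equivalently, $L_v>0$ for all $v\in\Omega$. For a positive form and $v\in\overline\Omega$, we often use that
\begin{equation}\label{psd}
C(v,x,x)=0\iff v\cdot x=0 .
\end{equation}

\subsection{Generic primitive vectors}

\begin{lemma}\label{lem:generic}
If $C$ is positive and nondegenerate, then $L_c$ is positive definite on $T_c$ for a dense set of primitive vectors $c$.
\end{lemma}

\begin{proof}
The map $c\mapsto c\cdot c$ on $\R_+\cC$ has differential $2L_c|_{T_c}$, and its rank is locally constant on a dense open set. If the differential is not injective at a point of this set, there is a nonconstant curve $c(t)$ along which $c\cdot c=\ell$ is constant. Then $c\cdot\dot c=0$, so $\langle\ell,\dot c\rangle=\langle c\cdot\dot c,c\rangle=0$. For any two points $c,c'$ of the curve we get
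\[
C(c,c-c',c-c')=2\langle\ell,c\rangle-2\langle\ell,c'\rangle=0 .
\]
By \eqref{psd}, $c\cdot c'=\ell$. Hence $(c-c')\cdot(c-c')=0$ and $c=c'$, a contradiction. So $L_c$ is injective on $T_c$, and it is definite there by \eqref{psd}.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
In this subsection we assume that $C$ is positive and nondegenerate, and that
\begin{equation}\label{trans}
T_c+\ker L_c=A\quad\text{for all }c\in\cC .
\end{equation}
Put $N(x)=\det(x\cdot x)\ge0$, a homogeneous polynomial of degree $2r$. It is positive on $\Omega$. Indeed, $N(x)=0$ gives $C(c,x,x)=0$ for some $c\in\cC$, hence $L_xc=0$, which is impossible for $x\in\Omega$.

\begin{lemma}\label{lem:square}
We have $N=N(e)Q^2$ for a homogeneous polynomial $Q$ of degree $r$ with $Q(e)=1$. For each $x$, all roots of $t\mapsto Q(x-te)$ are real.
\end{lemma}

\begin{proof}
Fix $x$ and consider the smooth function $\rho(c)=C(c,c,x)/C(c,c,e)$ on $\cC$. Put $y=x-te$. A point $c$ is critical with value $t$ if and only if $L_cy$ is orthogonal to $T_c$. Since $L_cy$ is always orthogonal to $\ker L_c$, \eqref{trans} shows that this means $L_cy=0$. By \eqref{psd}, it means $\langle y\cdot y,c\rangle=0$. So if $y\cdot y$ has rank $r-k(t)$, the critical set at level $t$ has category $k(t)$.

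Choose a Jordan frame whose first $k(t)$ members are orthogonal to $y\cdot y$. For these members,
\[
\langle(y+\epsilon e)\cdot(y+\epsilon e),c_j\rangle=\epsilon^2C(c_j,e,e).
\]
Hadamard's inequality gives $N(y+\epsilon e)=O(\epsilon^{2k(t)})$. Thus each critical value $t$ is a root of $N(x-te)$ of multiplicity at least $2k(t)$. In particular there are finitely many critical values.

The category of a closed manifold is at most the sum of the categories of the critical sets at the different levels \cite[Chapter 1]{CLOT}. Hence $\sum_tk(t)\ge r$. As $N(x-te)$ has degree $2r$ in $t$, it equals $N(e)$ times the square of a monic polynomial with real roots. The coefficients of this monic polynomial are obtained recursively from the top $r+1$ coefficients of $N(x-te)$, so they are homogeneous polynomials in $x$. Its constant term is $\pm Q(x)$.
\end{proof}

\begin{lemma}\label{lem:legendre}
We have $Q=\det$, and
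\begin{equation}\label{key}
(x\cdot x)^{-1}\cdot x=x^{-1}\qquad(x\in\Omega),
\end{equation}
where the inverses are taken in the Jordan algebra $A$.
\end{lemma}

\begin{proof}
Let $\Omega_Q$ be the component of $\{Q\ne0\}$ containing $e$. It contains $\Omega$. By Lemma \ref{lem:square} and G\aa rding's theorem on hyperbolic polynomials \cite{Ga}, $\Omega_Q$ is an open convex cone and $-\log Q$ is convex on it. Define $\theta:\Omega_Q\to\Omega$ by $\theta(x)=(x\cdot x)^{-1}$. Differentiating $\log N=2\log Q+\text{const}$ gives
\begin{equation}\label{grad}
\theta(x)\cdot x=\nabla\log Q(x).
\end{equation}

For $y\in\Omega$, the function $\frac12C(y,x,x)-\log Q(x)$ on $\Omega_Q$ has positive definite Hessian, and it tends to $+\infty$ at the boundary and at infinity. So it has a unique critical point $\chi(y)$, which depends smoothly on $y$. By \eqref{grad}, $\chi\circ\theta=\mathrm{id}$. This has two consequences.

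First, $d\theta$ is invertible, and hence so is $L_x$ for every $x\in\Omega_Q$. By connectedness, $L_x>0$ on $\Omega_Q$.

Second, $\theta$ is onto. Its image is open. It is also closed in $\Omega$, since $\theta(x_j)\to y$ implies $x_j\to\chi(y)$.

So every $z\in\Omega$ has the form $x\cdot x$, and $\langle v,z\rangle=C(v,x,x)>0$ for $v\in\Omega_Q$. By self-duality, $\Omega_Q=\Omega$. Then $Q$ vanishes on $\partial\Omega$, so it is divisible by $\det$. Both have degree $r$ and value $1$ at $e$. Thus $Q=\det$, and \eqref{grad} becomes \eqref{key}.
\end{proof}

\begin{theorem}\label{main2b}
Let $C$ be positive and nondegenerate, and assume \eqref{trans}. Then $C(gx,gx,gx)=\tr x^3$ for some $g\in G(\Omega)$. The point $ge$ is the unique critical point of $\frac13C(x,x,x)-\log\det x$ on $\Omega$, and it is nondegenerate.
\end{theorem}

\begin{proof}
By \eqref{psd}, $C(x,x,x)>0$ on $\overline\Omega\setminus\{0\}$. So the function in the statement tends to $+\infty$ at the boundary and at infinity, and its Hessian is positive definite. It has a unique critical point. The hypotheses are invariant under $G(\Omega)$, so we may assume that this point is $e$. This means $e\cdot e=e$.

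Put $x=e+\epsilon u$ in \eqref{key}. The terms of first order give $L_e-2L_e^2=-1$, that is, $(2L_e+1)(L_e-1)=0$. Since $L_e>0$, we obtain $L_e=1$.

The last step is the equality case of Kadison's inequality \cite{Ka}. For $c\in\cC$ we have $0\le L_c\le L_e=1$ and $L_ce=c$. Hence $L_c-L_c^2\ge0$, and
\[
\langle(L_c-L_c^2)e,e\rangle=\langle c,e\rangle-\langle c,c\rangle=0 .
\]
It follows that $L_c^2e=L_ce$, that is, $c\cdot c=c$. If $c'\in\cC$ is orthogonal to $c$, then $0\le L_{c'}\le1-L_c$. So $\langle L_{c'}c,c\rangle=0$, and $c'\cdot c=0$. The spectral theorem now gives $x\cdot x=x\circ x$ for all $x$.
\end{proof}

\section{The cubic form of a convex realization}\label{sec:convex}

From now on, $\varphi$ is as in Theorem \ref{main1} and $B=\varphi(D)$ is convex. It has finite volume, so it is bounded. We may assume $\varphi(0)=0$. The symbol $\perp$ refers to $\omega$ when applied to subspaces of $\fp$.

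\subsection{Behaviour at the boundary}
By continuity, $d\varphi$ is symplectic along $S$. Choose a $K$-invariant neighborhood $O$ of $S$ on which $\varphi$ is a local diffeomorphism. Then $d\varphi$ is symplectic on $O\cap\overline D$.

\begin{lemma}\label{lem:germ}
For $z\in O\cap\partial D$, the map $\varphi$ sends the germ of $D$ at $z$ onto the germ of $B$ at $\varphi(z)$. It is injective on $O\cap\partial D$, and it preserves the integral of $\lambda$ over loops in this set.
\end{lemma}

\begin{proof}
Since $\varphi:D\to B$ is a homeomorphism, $\varphi(O\cap\partial D)\subset\partial B$. Let $O'$ be a neighborhood of $z$ which is mapped diffeomorphically onto a round ball. The set $\varphi(O')\cap B$ is convex, hence connected. It misses $\varphi(O'\cap\partial D)$ and contains $\varphi(O'\cap D)$, so it equals $\varphi(O'\cap D)$.

If two boundary points had the same image, the germs of $D$ at these points would have the same image, contrary to injectivity on $D$. Finally, $\varphi^*\lambda-\lambda$ is exact on $D$, and the last assertion follows by continuity.
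\end{proof}

So $F=\varphi|_S$ is a Lagrangian embedding whose periods form the group $\pi\Z$. Put $\Lambda_s=dF(T_sS)$. The cubic form of $F$ is
\[
C_s(u,v,w)=\omega(dF(u),\partial_v\partial_wF).
\]
It is symmetric and independent of the local coordinates, because $F$ is Lagrangian. For any smooth family $v$ of tangent vectors, whose base point moves with velocity $w$, we have
\begin{equation}\label{deriv}
\omega\bigl(dF(u),(dF(v))^{\boldsymbol\cdot}\bigr)=C(u,v,w).
\end{equation}

By Lemma \ref{lem:germ}, $d\varphi$ identifies the tangent cones of $D$ at $s$ and of $B$ at $F(s)$. A convex set lies in its tangent cone. Therefore
\begin{equation}\label{max}
\text{for $v\in\overline\Omega_s$, the function $\omega(\cdot,dF(v))$ attains its maximum over $\overline B$ at $F(s)$.}
\end{equation}
The Hessian at $s$ of its restriction to $F(S)$ is $-L_v$. Hence every $C_s$ is positive.

Let $\cU\subset S$ be the open set where $C_s$ is nondegenerate. It is nonempty. Indeed, at a point where $|F|$ is maximal, the second fundamental form in the normal direction $F$ is definite. So some $L_v$ is definite there, and $C_s(w,w,\cdot)\ne0$ for all $w\ne0$.

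\subsection{Flat directions}
On $\varpi^{-1}(O)\subset\cR$, define
\[
x=\varphi\circ\varpi,\qquad \nu=d\varphi_{u+w}(iu).
\]
By \eqref{legendre0}, on $\{\|w\|\le1\}$ we have
\begin{equation}\label{legendre}
\omega(dx,\nu)=0,\qquad \omega(dx(a),d\nu(b))=\omega(dx(b),d\nu(a)).
\end{equation}
The second identity is the exterior derivative of the first. It holds for all tangent vectors of $\cR$, also where $\|w\|=1$, by continuity.

\begin{lemma}\label{lem:flat}
Let $f$ be the square of the gauge function of $B$, and let $\gamma$ be a characteristic in $\Sigma\cap O$. Then $\Hess f$ vanishes along $\varphi(\gamma)$ on a constant subspace of dimension $2q$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:germ}, $f$ is smooth on the cone over $\varphi(\Sigma\cap O)$. Since $\lambda(X_f)=f$, its orbits in $\varphi(\Sigma\cap O)$ have period $\int_\gamma\lambda=\pi$. By homogeneity the flow is $\pi$-periodic on the cone. Its linearization along $\varphi(\gamma)$ is thus a loop $M_t$, generated by $\Hess f\ge0$.

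We compute the index of $M_t$. Let $M^0_\tau$ be the linearized flow of $f_0$ along $\gamma(\tau)$, and let $\tau(t)$ be the change of time between the two flows. Both flows induce the holonomy of the characteristic foliation. Hence the loop
\[
M_t^{-1}\circ d\varphi_{\gamma(\tau(t))}\circ M^0_{\tau(t)}\circ d\varphi_{\gamma(0)}^{-1}
\]
preserves a ray in the characteristic line $\ell$ and induces the identity on $\ell^\perp/\ell$. The symplectic matrices with these properties form a contractible group. The loop $d\varphi_{\gamma}$ is also contractible, as one sees by shrinking $\gamma$ radially in $D$. By \eqref{index0}, $M_t$ has index $p+1$. Now apply Lemma \ref{lem:loop}, noting that $2n-2(p+1)=2q$.
\end{proof}

We pass to the Shilov boundary. For $P=(u,w)\in\cP$ put $s=u+w$, $c=iu\in T_sS$, and
\[
W_P=\R\nu(P)+d\nu(T_P\cP),\qquad \Lambda_P=\Lambda_s,\qquad P_t=(e^{it}u,w).
\]
Varying $P$ in its fiber over $s$ shows that $dF(T_c)\subset W_P$. By \eqref{deriv}, the map $y\mapsto\omega(dF(\cdot),y)$, whose kernel is $\Lambda_s$, sends $W_P$ onto $\operatorname{Im}L_c\subset T_s^*S$. In particular,
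\begin{equation}\label{kernel}
W_P^\perp\cap\Lambda_P=dF(\ker L_c).
\end{equation}

\begin{lemma}\label{lem:limit}
For each $P\in\cP$ there is a subspace $V\subset\fp$ of dimension $2q$ such that $V\subset W_{P_t}^\perp$ and $\dim(V\cap\Lambda_{P_t})\ge q$ for all $t$.
\end{lemma}

\begin{proof}
Let $\tau_j\uparrow1$, and let $V_j$ be the subspace given by Lemma \ref{lem:flat} for the characteristic $e^{it}u+\tau_jw$. After passing to a subsequence, $V_j$ converges to a subspace $V$.

Fix $t$. By Euler's identity, $V_j$ is tangent to $\partial B$ along the image of this characteristic. So $V_j=dx(\widetilde V_j)$ for a $2q$-dimensional subspace $\widetilde V_j$ of the tangent space of $\cR$ at $(e^{it}u,\tau_jw)$. The field $X_f$ is proportional to $\nu$, and its derivative along $V_j$ vanishes. Hence $d\nu(\widetilde V_j)\subset\R\nu$. A limit $\widetilde V\subset T_{P_t}\cR$ of these spaces satisfies $dx(\widetilde V)\subset V$ and $d\nu(\widetilde V)\subset\R\nu$.

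The map $dx$ is injective on $\widetilde V$. Indeed, if $dx(a)=0$, then $d\varpi(a)=0$ and $d\nu(a)=d\varphi(i\,du(a))$. So $du(a)$ is a real multiple of the first component of $P_t$. This component has constant length, so $du(a)=0$, and then $a=0$.

Thus $V=dx(\widetilde V)$, and \eqref{legendre} gives $\omega(V,W_{P_t})=0$. Since $\cP$ has codimension $q$ in $\cR$, the space $\widetilde V\cap T_{P_t}\cP$ has dimension at least $q$. It is mapped into $\Lambda_{P_t}$.
\end{proof}

In particular, $\dim W_P\le2p+2$ for every $P$. We call $P$ \emph{transversal} if $L_c$ is definite on $T_c$. This is an open condition. At such a point, $W_P$ contains the isotropic space $dF(T_c)$ of dimension $p+1$, and $\omega$ maps $W_P$ onto the dual of this space. It follows that
\begin{equation}\label{sympl}
\text{if $P$ is transversal, then $W_P$ is symplectic of dimension $2p+2$, and $V=W_P^\perp$.}
\end{equation}

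\subsection{A uniform bound}
A limit of symplectic subspaces can be degenerate. The next lemma excludes this. For a subspace $V\subset\fp$, let $\sigma(V)$ be the smallest modulus of an eigenvalue of the skew-symmetric operator which represents $\omega|_V$ in the Euclidean metric.

\begin{lemma}\label{lem:uniform}
If $P$ is transversal, then $\sigma(W_P^\perp)\ge d^{-2}$, where $d$ is the diameter of $B$.
\end{lemma}

\begin{proof}
Consider the proper map
\[
\Psi:\R_+\times\cP\to\fp\setminus\{0\},\qquad\Psi(\rho,P')=\rho\,\nu(P').
\]
The image of $d\Psi$ is $W_{P'}$. So $\Psi$ has rank at most $2p+2$ everywhere, with equality near $(1,P)$. Compose $\Psi$ with a linear map to $\R^{2p+2}$ which is injective on $W_P$, and apply Sard's theorem. We find points $(\rho,P')$ arbitrarily close to $(1,P)$ such that $\Psi$ has rank $2p+2$ along the whole fiber through $(\rho,P')$. By continuity, it suffices to prove the bound at such $P'$.

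Let $Y$ be the component of this fiber through $(\rho,P')$. By the constant rank theorem, $Y$ is a closed manifold of dimension $n+p+1-(2p+2)=q$, and the image of $d\Psi$ is constant along $Y$. Put $V=W_{P'}^\perp$.

A point of $\R_+\times\cP$ is determined by its base point in $S$ and its value under $\Psi$. So $x$ embeds $Y$ in $F(S)$. The identities \eqref{legendre} also hold with $\Psi$ in place of $\nu$. For $b$ tangent to $Y$ they give
\[
\omega(dx(b),d\Psi(a))=\omega(dx(a),d\Psi(b))=0\quad\text{for all }a.
\]
Hence $x(Y)$ lies in a translate of $V$. It is a closed Lagrangian submanifold of this symplectic affine space, with periods in $\pi\Z$, and it lies in a Euclidean ball of radius $d$. In suitable linear symplectic coordinates on $V$, this ball is contained in the cylinder $|z_1|^2\le\sigma(V)d^2$. Theorem \ref{thm:sik} gives the bound.
\end{proof}

\begin{proposition}\label{prop:jordan}
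For $s\in\cU$, the space $T_sS$ has a Jordan algebra structure isomorphic to $A$, with cone $\Omega_s$, such that $C_s(u,v,w)=\tr(u\circ(v\circ w))$. This structure depends smoothly on $s$.
\end{proposition}

\begin{proof}
Let $P\in\cP$ lie over $s$. By Lemma \ref{lem:generic}, it is a limit of transversal points $P_j$ over $s$. Let $V$ be a limit of the spaces $W_{P_j}^\perp$. It is symplectic by Lemma \ref{lem:uniform}. By Lemma \ref{lem:limit} and \eqref{sympl}, $V\subset W_P^\perp$ and $\dim(V\cap\Lambda_s)\ge q$.

By \eqref{kernel}, $V\cap\Lambda_s\subset dF(\ker L_c)$. On the other hand, $dF(T_c)\subset W_P\subset V^\perp$, and $V\cap V^\perp=0$. Since $\dim T_c+q=n$, we obtain \eqref{trans}. Theorem \ref{main2b} now gives the Jordan structure.

Its unit $e$ is a nondegenerate critical point of a smoothly varying function, so it is smooth in $s$. The product is determined by $C(e,u\circ v,w)=C(u,v,w)$.
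\end{proof}

\section{Proof of Theorem \ref{main1}}\label{sec:proof}

Over $\cU$, the words ``unit'', ``idempotent'' and ``frame'' now refer to the structure of Proposition \ref{prop:jordan}. For a primitive idempotent $c$, the operator $L_c$ has eigenvalues $1,\frac12,0$ on the three Peirce spaces. So every point of $\cP$ over $\cU$ is transversal, and $\ker L_c=A_0(c)$.

\subsection{Commuting flows}

\begin{lemma}\label{lem:const}
Let $\gamma(t)$ be an arc in $\cU$ of a characteristic circle, parametrized so that $c(t)=\dot\gamma(t)$ is a primitive idempotent. Then the subspace $dF(A_0(c(t)))\subset\fp$ is constant, and so is the cubic form induced on it by $C$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:limit}, \eqref{kernel} and \eqref{sympl}, this subspace is $V\cap\Lambda_{\gamma(t)}$ for a fixed $V$. Let $y(t)$ be a smooth section of it. Then $\dot y\in V$. By \eqref{deriv}, $\omega(\Lambda_{\gamma(t)},\dot y)=0$, so $\dot y\in\Lambda_{\gamma(t)}$. Hence the subspace is constant.

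Fix $t_0$. In affine symplectic coordinates $(\xi,\eta)$ centered at $F(\gamma(t_0))$, write $F(S)$ locally as the graph $\eta=\nabla h(\xi)$, with $h''(0)=0$. Using $\xi$ as a coordinate on $S$, we have $C=h'''$. By \eqref{max}, $\partial_ch$ has a local minimum at $0$, where $c=c(t_0)$. For $w\in A_0(c)$ its second derivative in the direction $w$ vanishes. Hence so does its third derivative:
\[
h''''(0)(c,w,w,w)=0 .
\]
The constant vector $(w,0)$ corresponds along $\gamma$ to the tangent vector with coordinates $w$. So the left side is the derivative of $C(w,w,w)$ at $t_0$.
\end{proof}

The Jordan frames of $A_0(c)$ are determined by its cubic form. Indeed, its closed cone is $\{v:L_v\ge0\}$, its primitive idempotents are the primitive vectors with $C(v,v,v)=1$, and two of them are orthogonal exactly when $C(v,v',v')=0$.

Let $\cF\to\cU$ be the bundle of Jordan frames $(c_1,\dots,c_r)$, and put
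\[
\nu_j=dF(c_j),\qquad E=dF(e)=\sum_j\nu_j .
\]
Note that $E$ is a function on $\cU$. By Lemma \ref{lem:const}, a frame can be transported along the characteristic circle tangent to $c_i$ so that all $\nu_j$ with $j\ne i$ stay constant. This defines smooth vector fields $X_1,\dots,X_r$ on $\cF$ with
\begin{equation}\label{fields}
X_iF=\nu_i,\qquad X_i\nu_j=0\quad(j\ne i),\qquad X_i\nu_i=X_iE=dE(c_i).
\end{equation}

\begin{lemma}\label{lem:planar}
There are smooth functions $\kappa_i$ on $\cF$ with $X_iX_i\nu_i=-\kappa_i\nu_i$.
\end{lemma}

\begin{proof}
For each $j$, let $V_j=W_P^\perp$, where $P\in\cP$ corresponds to $c_j$. For $j\ne i$, the vector $\nu_j$ is constant along a trajectory of $X_i$. So the point $c_j$ stays in one fiber of the map $\Psi$ of Lemma \ref{lem:uniform}, which has constant rank over $\cU$. Thus $V_j$ is constant along the trajectory. It contains $\nu_i$, because $c_i\in A_0(c_j)$. Hence $\nu_i$ stays in the constant space $\Pi=\bigcap_{j\ne i}V_j$.

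By \eqref{kernel} and \eqref{peirce}, $\Pi\cap\Lambda=\R\nu_i$. The quotient $\Pi/(\Pi\cap\Lambda)$ embeds in the annihilator of $\sum_{j\ne i}T_{c_j}$, which is a line. So $\dim\Pi\le2$. Moreover $\omega(\nu_i,X_i\nu_i)=C(c_i,c_i,c_i)=1$. Therefore $\Pi$ is a symplectic plane, and differentiating this identity gives $\omega(\nu_i,X_iX_i\nu_i)=0$.
\end{proof}

\begin{lemma}\label{lem:commute}
The fields $X_i$ commute, and $\kappa_1=\dots=\kappa_r$ is a locally constant function $\kappa$ on $\cU$.
\end{lemma}

\begin{proof}
Let $i\ne j$ and $Y=[X_j,X_i]$. By \eqref{fields}, $YF=0$, so $Y$ is tangent to the fibers of $\cF$. Put $y=Yc_i\in T_sS$. Then $X_jX_i\nu_i=Y\nu_i=dF(y)$. Applying $X_jX_i=X_iX_j+Y$ to $X_i\nu_i=dE(c_i)$, we get
\[
-(X_j\kappa_i)\,\nu_i=X_i(dF(y))+dE(y).
\]
Pair this with $\Lambda_s$ by means of $\omega$, and use \eqref{deriv}. The result is $(L_{c_i}+L_e)y=0$, so $y=0$. Then the identity gives $X_j\kappa_i=0$. In the same way $Yc_j=0$. For the other indices $k$, $Y\nu_k=0$ by \eqref{fields}. Hence $Y=0$.

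The field $\sum_iX_i$ projects to the unit vector field $e$ on $\cU$. Therefore
\[
\partial_e\partial_eE=\sum_{i,j}X_jX_i\nu_i=-\sum_i\kappa_i\nu_i .
\]
So $k=\sum_i\kappa_ic_i\in T_sS$ does not depend on the frame. Every primitive idempotent $c$ belongs to a frame, so $k$ is orthogonal to $A_{1/2}(c)$ for every $c$. Thus $\langle k,\cdot\rangle$ is constant on the connected manifold of primitive idempotents. Consequently all $\kappa_i=\langle k,c_i\rangle$ are equal to one function $\kappa$ on $\cU$.

Since $r\ge2$, for each $j$ there is an $i\ne j$, and $X_j\kappa=X_j\kappa_i=0$. The primitive idempotents span $T_sS$, so $d\kappa=0$.
\end{proof}

\begin{lemma}\label{lem:complete}
The fields $X_i$ are complete, and $\kappa>0$.
\end{lemma}

\begin{proof}
Along a trajectory of $X_i$, the vector $\nu_i$ solves $\ddot\nu_i=-\kappa\nu_i$ with $\kappa$ constant, and $E-\nu_i$ is constant. So on a bounded time interval, $e$ is bounded in the Euclidean metric of $S\subset\fp$.

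If $C(e,v,v)\le1$, the eigenvalues of $v$ lie in $[-1,1]$, so $e\pm v\in\overline\Omega_s$. This cone is self-dual for the Euclidean metric, and hence $|v|\le|e|$. Thus $C(e,v,v)\ge|v|^2/|e|^2$ for all $v$. It follows that $C$ is nondegenerate at every limit point of the projected trajectory. So the trajectory stays over a compact subset of $\cU$, and the fibers of $\cF$ are compact. This proves completeness.

The vectors $\nu_i$ and $\dot\nu_i$ are linearly independent. If $\kappa\le0$, the curve $F$ along the trajectory would be unbounded, which is impossible.
\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{main1b}
Let $D$ be irreducible, of tube type and of rank at least two. Let $\varphi:D\to\fp$ be a symplectic embedding, smooth at $S$, with convex image. Then there is an affine symplectic transformation $\alpha$ with $\varphi(S)=\alpha(S)$ and $\varphi(D)=\alpha(D)$.
\end{theorem}

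\begin{proof}
Fix $s_0\in\cU$, and identify the Jordan algebra $T_{s_0}S$ with $A$. Below, $dF$ and $dE$ are taken at $s_0$. Start from a frame $(c_j)$ at $s_0$ and follow the commuting flows for times $t_1,\dots,t_r$. By \eqref{fields} and Lemmas \ref{lem:planar}--\ref{lem:complete}, the value of $F$ at the endpoint is
\[
F(s_0)+\sum_j\Bigl(\frac{\sin(\sqrt\kappa\,t_j)}{\sqrt\kappa}\,dF(c_j)+\frac{1-\cos(\sqrt\kappa\,t_j)}{\kappa}\,dE(c_j)\Bigr).
\]
Define an affine map of $\fp=A\oplus iA$ by
\[
\alpha(x+iy)=F(s_0)+\kappa^{-1}dE(e-x)+\kappa^{-1/2}dF(y).
\]
The point above is $\alpha(\exp(i\sqrt\kappa\sum t_jc_j))$. Since the frame and the times are arbitrary, $\alpha(S)\subset F(S)$.

The form $\alpha^*\omega$ is constant, and it vanishes on $S$. So it vanishes on $T_eS=iA$ and on $T_{ie}S=A$. By \eqref{deriv},
\[
\alpha^*\omega(x,iy)=\kappa^{-3/2}\omega(dF(y),dE(x))=\kappa^{-3/2}C(y,e,x)=\kappa^{-3/2}\langle x,y\rangle .
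\]
Hence $\alpha^*\omega=\kappa^{-3/2}\omega$, and $\alpha$ is invertible. The closed connected manifolds $\alpha(S)$ and $F(S)$ have the same dimension, so they coincide. Their groups of periods are $\kappa^{-3/2}\pi\Z$ and $\pi\Z$. Therefore $\kappa=1$, and $\alpha$ is symplectic.

Finally, $\overline B$ contains the convex hull of $F(S)$, which is $\alpha(\overline D)$. The open convex sets $\alpha(D)\subset B$ both have the volume of $D$, so they are equal.
\end{proof}

\appendix
\section{Relation to known results}\label{app}

\subsection{The realization of the compact dual}
In the notation of \cite{HK}, the map $\Phi^*$ is
\[
k\,\mathrm{Exp}^*_o\Bigl(\sum_jx_j\widetilde H^*_j\Bigr)\longmapsto \mathrm{Ad}(k)\sum_j(\sin x_j)\widetilde H^*_j,\qquad|x_j|<\frac\pi2 .
\]
The normalized root vectors $\widetilde H_j$ are mutually orthogonal tripotents \cite[Appendix A.2]{HK}. So the image of $\Phi^*$ is the unit ball $D$ of the spectral norm. The symplectic form used there is a positive multiple of ours, and such a factor does not affect Theorem \ref{main1}. To obtain Corollary \ref{cor}, apply the theorem to $\Theta\circ(\Phi^*)^{-1}$ and put $\psi=(\Phi^*)^{-1}\circ\alpha^{-1}\circ\Theta$.

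\subsection{Rank one}
In rank one, $D$ is a ball. For a smooth function $g$ on $\R^n$ and small $\epsilon$, the symplectic map $x+iy\mapsto x+i(y+\epsilon\nabla g(x))$ sends $D$ onto a convex domain. For general $g$ this domain is not an ellipsoid. So the conclusion of Theorem \ref{main1} fails, already for the disk, which is of tube type.

\end{document}
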